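\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Non-existence of the mean-field limit on $\T^3$]{Non-existence of the mean-field limit for factorized bosonic states of infinite energy on $\T^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Many-body quantum systems, Nonlinear Schr\"odinger equation, Propagation of Chaos, density matrices, resonant systems}
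\subjclass[2020]{35Q55, 81V70}

\begin{abstract}
The known derivations of the defocusing cubic nonlinear Schr\"odinger equation on $\T^3$ from $N$ interacting bosons assume that the energy per particle is bounded. We show that, without this assumption, the limit $N\to\infty$ need not exist, even for an exactly factorized state $\phi^{\otimes N}$ with $\phi$ independent of $N$. For every scaling exponent $\beta\in(0,1)$ and for a dense set of $\phi$ in the unit sphere of $L^2(\T^3)$, the one-particle density matrix fails to converge at every time $t\in(0,1]$. Two sequences of particle numbers lead to complete condensation in two different states. At a prescribed small time, these states can be made almost orthogonal.

We deduce that Propagation of Chaos is false if the energy per particle is allowed to diverge, however slowly. The proof builds an infinite chain of resonant structures, each of which imposes its phase on the preceding one. The outcome is decided by the finest structure that the $N$-body interaction resolves.
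\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}

Let $\T^3=\R^3/(2\pi\Z)^3$. Fix an even, non-negative $V\in C_c^\infty(\R^3)$ with $\int_{\R^3}V=1$, and fix $\beta\in(0,1)$. Let $V_N$ be the periodization of $N^{3\beta}V(N^\beta x)$. We consider $N$ bosons with the Hamiltonian
\begin{equation}\label{HN}
H_N=-\sum_{i=1}^N\Delta_i+\frac1N\sum_{i<j}V_N(x_i-x_j).
\end{equation}
A unit vector $\Psi_N\in L^2_{sym}(\T^{3N})$ evolves into $\Psi_{N,t}=e^{-itH_N}\Psi_N$, whose marginals are
$$\gamma^{(k)}_{N,t}=\Tr_{k+1,\dots,N}|\Psi_{N,t}\rangle\langle\Psi_{N,t}|.$$

Sohinger \cite{S}, completing the work of Elgart, Erd\H{o}s, Schlein, and Yau \cite{EESY}, studied $\beta<\frac35$ under two assumptions:
\begin{itemize}
\item[1)] the energy per particle $N^{-1}\langle\Psi_N,H_N\Psi_N\rangle$ is bounded;
\item[2)] $\gamma^{(1)}_{N,0}\to|\phi\rangle\langle\phi|$ in trace norm, where $\phi\in H^1(\T^3)$.
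\end{itemize}
The conclusion is that
\begin{equation}\label{chaos}
\Tr\big|\gamma^{(k)}_{N,t}-|\phi_t\rangle\langle\phi_t|^{\otimes k}\big|\to0,
\end{equation}
where $\phi_t$ solves the defocusing cubic nonlinear Schr\"odinger equation (NLS) with initial datum $\phi$.

The $N$-body evolution itself requires no regularity. When $\beta=0$, neither does the limit: Spohn's theorem \cite{Sp} gives \eqref{chaos}, with the Hartree flow in place of the NLS flow, for $\Psi_N=\phi^{\otimes N}$ and every $\phi\in L^2$. One may therefore ask whether assumption 1) is only a feature of the proofs. In particular, does the linear, globally defined $N$-body dynamics select an evolution for every $\phi\in L^2(\T^3)$? Our main result is that it does not.

\medskip
\noindent\emph{\textbf{Theorem 1} (Non-existence of the mean-field limit). Let $\beta\in(0,1)$.
\begin{itemize}
\item[a)] For a dense set of unit vectors $\phi\in L^2(\T^3)$, the evolution of $\Psi_N=\phi^{\otimes N}$ has the following property. For every $t\in(0,1]$, the sequence $(\gamma^{(1)}_{N,t})_N$ has two distinct rank-one projections among its limit points in trace norm.
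\item[b)] Given $\eta>0$ and a sufficiently small $T>0$, there is a unit vector $\phi$ for which two such limit points at time $T$ are at trace distance at least $2-\eta$.
\end{itemize}}
\medskip

A more precise version is Theorem \ref{main} below. The largest possible trace distance between two states is $2$. The next result shows that assumption 1) cannot be replaced by any weaker bound on the energy when $\phi$ ranges over $L^2$.

\medskip
\noindent\emph{\textbf{Theorem 2} (Failure of Propagation of Chaos). Let $\beta\in(0,\frac35)$ and $\eta>0$, and let $T>0$ be sufficiently small. For every sequence $E_N\to\infty$, there are unit vectors $\phi\in L^2(\T^3)$ and $\Psi_N\in L^2_{sym}(\T^{3N})$ such that $N^{-1}\langle\Psi_N,H_N\Psi_N\rangle\le E_N$ for large $N$ and
$$\Tr\big|\gamma^{(1)}_{N,0}-|\phi\rangle\langle\phi|\big|\to0,\qquad\text{but}\qquad\limsup_{N\to\infty}\|\gamma^{(1)}_{N,T}\|_{op}\le\tfrac12+\eta.$$}

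The construction is not quantitative, and it gives $\phi$ no regularity beyond $L^2$. We do not decide whether Theorem 1 holds with $\phi\in H^s$ for $0<s<\frac12$, or whether Theorem 2 holds with a smooth $\phi$. We do not treat $\beta=1$.

\subsection{Physical interpretation}

Each part of $\phi$ that we construct contains two waves whose momenta differ by a vector $q$. They produce interference fringes proportional to $\cos(q\cdot x-\varpi t+\theta)$. In Theorem 1 b), one such pair carries almost all the particles. Along our sequence $N_j$, the gas remains completely condensed and no mass escapes to infinite frequency. However, $\theta$ is close to $0$ for even $j$ and close to $\pi$ for odd $j$. Thus the position of the fringes keeps a record of the interaction range $N^{-\beta}$ as this range tends to zero.

\subsection{Additional related results}

On $\R^3$, the cubic NLS was derived by Erd\H{o}s, Schlein, and Yau \cite{ESY1,ESY2}. Rates of convergence were obtained in \cite{BdOS,BS,CH2}, among other works, and the quintic NLS on $\T^3$ was derived in \cite{CH1}. All of these results assume bounded energy per particle.

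Much subsequent work has aimed at lowering the regularity. The de Finetti method of \cite{CHPS} gives uniqueness for the Gross-Pitaevskii hierarchy below the energy space \cite{HTX,HS}. Luo and Zheng \cite{LZ} recently proved unconditional uniqueness for the NLS in the critical space $H^{1/2}(\T^3)$. In one dimension, Rosenzweig \cite{R} derived the cubic NLS for all $\phi\in L^2$, starting from frequency-truncated product states. In the negative direction, the Hartree approximation can fail for non-Hermitian Hamiltonians \cite{GRD}. We know of no earlier example of a fixed product state for which the limit $N\to\infty$ under \eqref{HN} does not exist.

Several of our ingredients have precedents.
\begin{itemize}
\item The $L^4$ Strichartz estimate fails in $L^2(\T^2)$ \cite{TT,K}. Herr and Kwak \cite{HK} turned this failure into a rapid nonlinear phase rotation and disproved uniform continuity of the flow. This is the closest earlier work on the NLS side.
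\item Designing frequency sets with prescribed resonances follows \cite{CKSTT}. The special role of rational directions for high-frequency waves on tori appears in \cite{AM}.
\item That infinitely fine scales can decide the outcome is familiar from the model of Mailybaev and Raibekas \cite{MR} and from the Navier-Stokes construction of Coiculescu and Palasek \cite{CP}.
\item One-way couplings through a reservoir \cite{G}, and the cancellation of back-action by oscillators of opposite sign \cite{TC}, are ideas from quantum optics.
\end{itemize}

\subsection{Main ideas of the proof}

The datum is a sum of trigonometric polynomials $f_0,f_1,\dots$, which we call \emph{generations}. Their masses decrease rapidly and their frequencies increase much more rapidly.

The main part of a generation is a pair of waves whose frequencies lie in two parallel planes. We choose their profile to almost maximize a penalized $L^4$ Strichartz norm on $\T^2$. We prove that their relative phase then follows the direction of an external field $B(t)$, \emph{however weak this field is}. The field which the pair itself produces is proportional to its mass. The pair is therefore an amplifier of arbitrarily large gain.

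Each generation supplies the field $B$ of the preceding one. The difficulty is that a Hamiltonian coupling acts in both directions, and the preceding generation is the heavier one. We pass the signal through finitely many additional modes whose response kernel approximates $\max(t,0)$. The kernel in the reverse direction is its reflection, which vanishes for $t>0$. As a result, in the solution with datum $f_0+\dots+f_j$, every generation adopts the initial phase of $f_j$. We let these initial phases alternate.

Finally, we choose $N_j$ so large that the $N_j$-body dynamics follows this smooth solution. Only then do we choose the frequencies of the later generations, so large that these generations decouple from the $N_j$-body dynamics.

\subsection{Organization of the paper}

Section \ref{notation} collects the notation and the results that we quote. Section \ref{planar} proves the alignment property of a planar pair. Section \ref{chain} constructs the generations. Section \ref{manybody} treats the $N$-body dynamics and proves Theorems 1 and 2.

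\section{Notation and known facts}\label{notation}

Tori carry their Haar probability measure, so that the exponentials $e_k=e^{ik\cdot x}$ are orthonormal. We identify a function with its sequence of Fourier coefficients, and $\|\cdot\|$ is the $L^2$ norm. We write $X\lesssim Y$ or $X=O(Y)$ for $|X|\le CY$. Throughout, $0<T\le1$.

\subsection{The NLS in Fourier variables}

The mean of $V_N$ is $b:=(2\pi)^{-3}$. The equation associated with \eqref{HN} is thus $i\partial_tv+\Delta v=b|v|^2v$, and $u=b^{1/2}v$ solves
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=|u|^2u.
\end{equation}
Smooth data on $\T^3$ give global smooth solutions of \eqref{NLS} \cite{B}. The sequence $A_k=e^{it(|k|^2+2\|u\|^2)}\widehat u(t,k)$ solves the case $g=0$ of
\begin{equation}\label{forced}
i\dot A_k=\mathcal N(t,A)_k+g(t)\mathbf 1_{k=p},
\end{equation}
where
$$\mathcal N(t,A)_k=\sum_{k_1-k_2+k_3=k}e^{2it(k_1-k_2)\cdot(k_3-k_2)}A_{k_1}\overline{A_{k_2}}A_{k_3}-2\|A\|^2A_k.$$
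We call $g\in C([0,T])$ a \emph{control} acting at $p\in\Z^3$. The map $\mathcal N(t,\cdot)$ is Lipschitz on bounded subsets of $\ell^1$, uniformly in $t$. Hence $\ell^1$ solutions are unique, continue as long as they are bounded, and depend continuously on $g$. In particular, if a solution exists on $[0,T]$ for every $g$ in a compact set, then these solutions form a compact subset of $C([0,T];\ell^1)$. The same remarks apply to all systems in Sections \ref{planar} and \ref{chain}.

\begin{definition}
Let $R\ge1$. A function $f$ is \emph{$R$-fast} if $|k\cdot w|\ge R$ whenever $\widehat f(k)\ne0$, $w\in\Z^3$, and $0<|w|\le R$.
\end{definition}

\subsection{Strichartz estimates on $\T^2$}

Bourgain's $L^4$ estimate \cite{B}, in its standard bilinear form, states that for every $\sigma>0$
\begin{equation}\label{bilinear}
\|e^{it\Delta}f\cdot e^{it\Delta}g\|_{L^2(\T\times\T^2)}\lesssim_\sigma\|f\|_{H^\sigma}\|g\|.
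\end{equation}
The loss of derivatives cannot be removed \cite{TT,K}:
\begin{equation}\label{unbounded}
\sup_{\|f\|=1}\|e^{it\Delta}f\|_{L^4(\T\times\T^2)}=\infty.
\end{equation}

\subsection{Density matrices}

For a normalized bosonic state and a unit vector $\xi$, one has \cite[Section 2]{KP}
\begin{equation}\label{KP}
\Tr\big|\gamma^{(k)}-|\xi\rangle\langle\xi|^{\otimes k}\big|\le\sqrt{8k\,(1-\langle\xi,\gamma^{(1)}\xi\rangle)}.
\end{equation}
For Theorem 2 only, we use the following case of \cite[Theorem 2]{S}: if $\beta<\frac35$ and $\Psi_N=\phi^{\otimes N}$ with $\phi$ smooth, then \eqref{chaos} holds. The statement in \cite{S} is along a subsequence. Its proof applies to any subsequence and identifies the limit, so the full sequence converges.

\section{An alignment estimate}\label{planar}

For sequences on $\Z^2$, let
$$\mathcal T(f,g,h)(n)=\sum_{\substack{n_1-n_2+n_3=n\\(n_1-n_2)\cdot(n_3-n_2)=0}}f(n_1)\overline{g(n_2)}h(n_3).$$
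A \emph{planar pair} in the field $B(t)\in\C$ is a solution of
\begin{equation}\label{pair}
\begin{aligned}
i\dot w_0&=\mathcal T(w_0,w_0,w_0)+2\mathcal T(w_1,w_1,w_0)-2Mw_0+2\overline Bw_1,\\
i\dot w_1&=\mathcal T(w_1,w_1,w_1)+2\mathcal T(w_0,w_0,w_1)-2Mw_1+2Bw_0,
\end{aligned}
\end{equation}
where $M=\|w_0\|^2+\|w_1\|^2$. Put
$$s=\sum_nw_1(n)\overline{w_0(n)},\qquad Q(f)=\|e^{it\Delta}f\|_{L^4(\T\times\T^2)}^2.$$
Then $|s|\le M/2$. Up to the common phase rotation generated by $-2M$, the system \eqref{pair} has the Hamiltonian $H+4\re(\overline Bs)$, where
$$H=\tfrac12Q(w_0)^2+\tfrac12Q(w_1)^2+2\|e^{it\Delta}w_0\cdot e^{it\Delta}w_1\|_{L^2(\T\times\T^2)}^2.$$

\begin{lemma}\label{pairglobal}
Let $B$ be bounded and continuous on a bounded time interval. For finitely supported data, the solution of \eqref{pair} exists on this interval and is bounded in $\ell^1$. It conserves $M$ and $\|\nabla w_0\|^2+\|\nabla w_1\|^2$.
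\end{lemma}

\begin{proof}
Polynomially weighted $\ell^1$ norms stay finite as long as the $\ell^1$ norm does. The conservation laws hold because the Hamiltonian is invariant under multiplication of both components by $e^{i\theta}$ or by $e^{i\theta|n|^2}$.

Apply duality and \eqref{bilinear} to the absolute values of the coefficients. This bounds $\|\mathcal T(f,g,h)\|$ by the $L^2$ norm of any one factor times the $H^1$ norms of the other two. Since $\langle n\rangle^2\lesssim\sum_i\langle n_i\rangle^2$, the $H^2$ norm of the solution grows at most exponentially. This norm controls the $\ell^1(\Z^2)$ norm.
\end{proof}

The main result of this section is the following.

\begin{proposition}\label{align}
Let $M,C_0,\eta>0$. There is a finitely supported $\chi$ on $\Z^2$, with $\|\chi\|=1$, which has the following property. Suppose that $(w_0,w_1)$ solves \eqref{pair} on $[0,T]$, and that
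$$C_0^{-1}\le|B|\le C_0,\qquad\dot B=i\kappa s+\varrho,$$
where $\kappa$ is real and $\|\kappa\|_{W^{1,\infty}},\|\varrho\|_{W^{1,\infty}}\le C_0$. Put $U=B/|B|$. If
$$w_0(0)=\sqrt{M/2}\,\chi,\qquad w_1(0)=U(0)w_0(0),$$
then $|s-\frac M2U|\le\eta$ on $[0,T]$.
\end{proposition}

\begin{proof}
Let $\epsilon\in(0,1)$. The implied constants in Steps 2 and 3 depend only on $M$ and $C_0$.

\smallskip\noindent\textbf{Step 1: The choice of $\chi$.}
For $\nu>0$, let
$$\lambda(\nu)=\sup_{f\in H^1,\ \|f\|=1}\big(Q(f)-\nu\|\nabla f\|^2\big).$$
As $\nu\to0$, we have $\lambda(\nu)\to\infty$ by \eqref{unbounded}, while $\lambda(\nu)\lesssim_\sigma\nu^{-\sigma}$ for every $\sigma>0$ by \eqref{bilinear}. So there is a $\nu$ with
$$\lambda:=\lambda(\nu)\ge\epsilon^{-1},\qquad\lambda(\nu/2)\le(1+\epsilon/4)\lambda.$$
Choose a finitely supported unit vector $\chi$ with $Q(\chi)\ge\lambda+\nu\|\nabla\chi\|^2-\epsilon/(4\lambda)$. Comparing with $Q(\chi)\le\lambda(\nu/2)+\frac\nu2\|\nabla\chi\|^2$ gives the first of the following bounds, and the second follows from it:
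\begin{equation}\label{chi}
\nu\|\nabla\chi\|^2\le\epsilon\lambda,\qquad(\lambda+\nu\|\nabla\chi\|^2)^2-Q(\chi)^2\le\epsilon.
\end{equation}

\smallskip\noindent\textbf{Step 2: The two masses stay almost equal.}
For $\sigma=0,1$, let
$$x_\sigma=Q(w_\sigma),\qquad y_\sigma=\lambda\|w_\sigma\|^2+\nu\|\nabla w_\sigma\|^2.$$
Then $x_\sigma\le y_\sigma$, and $y_0+y_1$ is conserved. By the Cauchy-Schwarz inequality, $H\le\frac34(x_0+x_1)^2-\frac14(x_0-x_1)^2$. Therefore
\begin{equation}\label{D0}
D_0:=\tfrac34(y_0+y_1)^2-H\ge\tfrac34(y_0-x_0+y_1-x_1)^2+\tfrac14(x_0-x_1)^2.
\end{equation}
Since $|s|\le M/2$, we also have
\begin{equation}\label{D1}
D_1:=2M|B|-4\re(\overline Bs)\ge\frac{4|B|}M\,\Big|s-\frac M2U\Big|^2.
\end{equation}
Let $D=D_0+D_1$. Initially $D_1=0$ and $H=\frac34M^2Q(\chi)^2$, so $D(0)\lesssim\epsilon$ by \eqref{chi}. The Hamiltonian structure gives
\begin{equation}\label{Ddot}
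\dot D=2M\tfrac d{dt}|B|-4\re\big(\overline{\dot B}s\big).
\end{equation}
In particular $D\lesssim1$, and then $|y_0-y_1|\lesssim1$ by \eqref{D0}. Dividing by $\lambda$ and using \eqref{chi}, we obtain
\begin{equation}\label{masses}
\big|\|w_1\|^2-M/2\big|\lesssim\lambda^{-1}\big(1+\nu\|\nabla\chi\|^2\big)\lesssim\epsilon.
\end{equation}

\smallskip\noindent\textbf{Step 3: Gronwall's inequality.}
The cubic terms in \eqref{pair} conserve each mass separately, so $\frac d{dt}\|w_1\|^2=-4\im(\overline Bs)$. Thus \eqref{Ddot} reads
$$\dot D=\re(\dot B/B)\,D_1+\im(\dot B/B)\,\tfrac d{dt}\|w_1\|^2.$$
The assumption on $\dot B$ and the definition of $D_1$ give
$$\im(\dot B/B)=\omega+O(D_1),\qquad\omega:=\frac{\kappa M}{2|B|}+\im(\varrho/B),$$
where $\|\omega\|_{W^{1,\infty}}\lesssim1$. We integrate the term $\omega\frac d{dt}(\|w_1\|^2-M/2)$ by parts and use \eqref{masses}. This yields $D(t)\lesssim\epsilon+\int_0^tD$, and hence $D\lesssim\epsilon$. The claim follows from \eqref{D1} when $\epsilon$ is small.
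\end{proof}

\section{The construction of the initial data}\label{chain}

\subsection{The frequencies of one generation}

Fix $p\in\Z^3$, a finite set $\mathcal A$, and integers $l_\alpha$ for $\alpha\in\mathcal A$. We regard $P$, $\zeta=(\zeta_1,\zeta_2,\zeta_3)$, $(X_\alpha)_{\alpha\in\mathcal A}$, $Y_1$, and $Y_2$ as indeterminates. They will later take large integer values. Define the vectors of polynomials
$$q=(1,2P,2P^2),\quad d=(1+2P,-1,0),\quad r=q+d\times\zeta,\quad\nn=q\times r=(q\cdot\zeta)d-\zeta.$$
Then $|q|=1+2P^2$ and $q\cdot d=r\cdot d=1$. For $\alpha\in\mathcal A$ and $n=(n^1,n^2)\in\Z^2$, let
\begin{align*}
x_\alpha&=p+r\times\nn+l_\alpha d+X_\alpha\nn,\\
z_n&=p+r\times\nn+(Y_1+n^1)|q|\nn+(Y_2+n^2)\,q\times\nn.
\end{align*}
The vectors $|q|\nn$ and $q\times\nn$ have equal length, and they are orthogonal to each other and to $q$.

Put $v_0=0$, $v_1=q$, and $v_2=r$. We use three kinds of \emph{cells}:
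\begin{itemize}
\item the \emph{triangles} $\{x_\alpha+v_\sigma:\sigma=0,1,2\}$;
\item the \emph{planar cells} $\{z_n+v_\sigma:\sigma=0,1\}$;
\item the \emph{exit cell} $\{p+v_\sigma:\sigma=0,2\}$.
\end{itemize}
We call $\sigma$ the \emph{site} of a point in its cell. The set $\mathcal M$ of \emph{modes} is the union of $\Z^3$ and all the cells. A triple of modes with $k_1\ne k_2$ and $k_3\ne k_2$ is \emph{resonant} if the polynomial $\Omega=(k_1-k_2)\cdot(k_3-k_2)$ is constant.

\begin{lemma}\label{geometry}
If $k\in\mathcal M\setminus\Z^3$ and $w\in\Z^3\setminus\{0\}$, then $k\cdot w$ is not constant. Up to exchanging $k_1$ and $k_3$, the resonant triples are exactly the following.
\begin{itemize}
\item[i)] All three modes lie in $\Z^3$.
\item[ii)] $k_i=z_{n_i}+v_{\sigma_i}$, with $(n_1-n_2)\cdot(n_3-n_2)=0$ and $\sigma_1=\sigma_2$. Here $\Omega=0$.
\item[iii)] The modes $k_1,k_2$ occupy sites $\sigma_1,\sigma_2$ of one cell, and $k_3$ occupies site $\sigma_2$ of another cell which also has a site $\sigma_1$. At least one of the two cells is a triangle.
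\end{itemize}
In case iii), $\Omega=(\mathbf 1_{\sigma_2=0}-\mathbf 1_{\sigma_1=0})(l'-l)$. Here $l$ and $l'$ belong to the first and second cell; they equal $l_\alpha$ for a triangle and $0$ otherwise. In every case $k_1-k_2+k_3\in\mathcal M$.
\end{lemma}

\begin{proof}
We have $r\cdot w=q\cdot w+\zeta\cdot(w\times d)$ and $\nn\cdot w=\zeta\cdot((d\cdot w)q-w)$. The directions of $d$ and $q$ vary with $P$, so neither polynomial is constant. This proves the first claim.

Divide $\mathcal M$ into the following \emph{groups}: the set $\mathcal O=\Z^3\cup\{p+r\}$, each triangle, and the union of the planar cells. We will use that $(v_{\sigma_1}-v_{\sigma_2})\cdot(v_{\sigma_3}-v_{\sigma_2})$ is not constant if $\sigma_1,\sigma_3\ne\sigma_2$. Consider a resonant triple.

\smallskip\noindent\textbf{Case 1: Neither $k_1$ nor $k_3$ is in the group of $k_2$.}
Every group other than $\mathcal O$ is translated along $\nn$ by its own variable $X_\alpha$ or $Y_1$. So $\Omega$ has a non-zero quadratic part in these variables, and this case does not occur.

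\smallskip\noindent\textbf{Case 2: All three modes are in one group.}
This group is not a triangle. In the planar group,
$$\Omega=|q|^2|\nn|^2(n_1-n_2)\cdot(n_3-n_2)+(v_{\sigma_1}-v_{\sigma_2})\cdot(v_{\sigma_3}-v_{\sigma_2}),$$
which gives ii). In $\mathcal O$, suppose that the triple involves $p+r$. Then $\Omega$ either contains the term $|r|^2$, or equals $r\cdot w$ plus a constant with $w\ne0$. Both are impossible, which leaves i).

\smallskip\noindent\textbf{Case 3: $k_1,k_2$ are in one group and $k_3$ is in another.}
The coefficients of the translation variables must vanish. Hence $w=k_1-k_2$ is orthogonal to $\nn$, and it is parallel to $q$ if one of the two groups is planar. No non-zero constant vector is orthogonal to $\nn$. It follows that $k_1$ and $k_2$ lie in one cell, so $w=v_{\sigma_1}-v_{\sigma_2}$.

If neither group is $\mathcal O$, then $\Omega$ equals $w\cdot(v_{\sigma_3}-v_{\sigma_2})$ plus a constant. So $\sigma_3=\sigma_2$, and we obtain iii).

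Suppose that one group is $\mathcal O$. If $w=\pm q$ or $w=\pm(q-r)$, then $\Omega$ contains $\pm q\cdot(r\times\nn)=\pm|\nn|^2$. This term has degree $6$ in $P$, and all others have degree at most $4$. Thus $w=\pm r$, and the other group is a triangle. Write $\{k_2,k_3\}=\{k,x_\alpha+v_\sigma\}$ with $k\in\mathcal O$. Then $r\cdot(k-p-v_\sigma)$ is constant. This forces $(k,\sigma)=(p,0)$ or $(p+r,2)$, which is again iii).

\smallskip
The converse and the values of $\Omega$ follow by substitution.
\end{proof}

\subsection{The limiting system}

Write \eqref{forced} for amplitudes $\mathbf A\in\ell^1(\mathcal M)$. Keep the resonant triples and those with $k_2\in\{k_1,k_3\}$, and discard the rest. Let the control act at $x_{\alpha_*}$, where $\alpha_*\in\mathcal A$ and $l_{\alpha_*}=0$.

We denote the amplitudes on $\Z^3$ by $A$, the amplitude at $p+r$ by $y$, and the amplitude at $z_n+v_\sigma$ by $w_\sigma(n)$. Let $\psi_\alpha\in\C^3$ list the amplitudes of the triangle $\alpha$, with the amplitude at site $0$ multiplied by $e^{2il_\alpha t}$. Set
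$$\Gamma_{\sigma\sigma'}=\sum_\alpha\psi_{\alpha,\sigma}\overline{\psi_{\alpha,\sigma'}}.$$
Let $F$ be the Hermitian $3\times3$ matrix with zero diagonal and
$$F_{10}=\Gamma_{10}+s,\qquad F_{20}=\Gamma_{20}+y\overline{A_p},\qquad F_{21}=\Gamma_{21}.$$
By Lemma \ref{geometry}, the resulting system is
\begin{equation}\label{limit}
\begin{cases}
i\dot A_k=\mathcal N(t,A)_k+g_-\mathbf 1_{k=p},\quad\text{where }g_-:=2\overline{\Gamma_{20}}\,y,\\
i\dot y=2\Gamma_{20}A_p-|y|^2y,\\
i\dot\psi_\alpha=(D_\alpha+2F+E_\alpha)\psi_\alpha+g\,\mathbf 1_{\alpha=\alpha_*}(1,0,0),\\
(w_0,w_1)\text{ solves \eqref{pair} with }B=\Gamma_{10}.
\end{cases}
\end{equation}
Here $D_\alpha=\operatorname{diag}(-2l_\alpha,0,0)$, and $E_\alpha$ is diagonal with entries $|\psi_{\alpha,\sigma}|^2-2|\psi_\alpha|^2$. The new modes act on $A$ only through the control $g_-$.

We now give the indeterminates the values $2^m,2^{m^2},2^{m^3},\dots$, in any fixed order. As $m\to\infty$, every non-constant polynomial tends to infinity in absolute value. Each mode $k$ becomes a point $k(m)\in\Z^3$. Let $\pi_m:\ell^1(\mathcal M)\to\ell^1(\Z^3)$ be the push-forward under $k\mapsto k(m)$.

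\begin{lemma}\label{averaging}
Fix $\mathbf A(0)\in\ell^1(\mathcal M)$ and a compact set $\mathcal G\subset C([0,T])$. Suppose that \eqref{limit} has a solution $\mathbf A$ on $[0,T]$ for each $g\in\mathcal G$. Then, for large $m$ and all $g\in\mathcal G$, the equation \eqref{forced} with datum $\pi_m\mathbf A(0)$ and control acting at $x_{\alpha_*}(m)$ has a solution $A^m$ on $[0,T]$. Uniformly in $t$ and $g$,
$$\|A^m-\pi_m\mathbf A\|_{\ell^1}\to0,\qquad A^m_{k(m)}\to\mathbf A_k\quad\text{for each }k\in\mathcal M.$$
\end{lemma}

\begin{proof}
The solutions $\mathbf A$ form a compact subset of $C([0,T];\ell^1)$. Any finite set of modes is mapped injectively for large $m$. Hence $\|\pi_m\mathbf A\|\to\|\mathbf A\|$ and $(\pi_m\mathbf A)_{k(m)}\to\mathbf A_k$ uniformly. It follows that $\pi_m\mathbf A$ satisfies the integral form of \eqref{forced} up to an error whose $\ell^1$ norm is at most
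$$o(1)+\sum_{\text{discarded triples}}\ \sup_{t\le T}\Big|\int_0^te^{2it'\Omega(m)}\mathbf A_{k_1}\overline{\mathbf A_{k_2}}\mathbf A_{k_3}\,dt'\Big|.$$
If $\mathbf A$ is replaced by a finitely supported $C^1$ function, the sum tends to zero by integration by parts. The error itself, namely the sum of the integrals placed at their output frequencies, is Lipschitz on bounded subsets of $C([0,T];\ell^1)$, uniformly in $m$. Approximating our compact set by finitely many such functions shows that the error tends to zero uniformly. Since $\|\pi_m\mathbf A\|_{\ell^1}\le\|\mathbf A\|_{\ell^1}$, Gronwall's inequality completes the proof.
\end{proof}

\subsection{The inductive statement}\label{parameters}

Fix $\eps\in(0,\frac1{10})$, and let $\tau>0$ be small in terms of $\eps$. Let $M\in(0,1)$ and $T\in(0,1]$ satisfy $MT\le\tau$. For $j\ge0$, define
$$\theta_j=\begin{cases}\eps,&j\text{ even},\\ \pi-\eps,&j\text{ odd},\end{cases}\qquad\delta_j=2^{-j-2}\eps,\qquad t_0=T,\qquad t_{j+1}=\tau\delta_{j+1}t_j.$$
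Given a small $a_1>0$, put
\begin{gather*}
a_0=a_1^3,\qquad M_0=M,\qquad c_0=a_1^8,\qquad\omega_0=a_1^{1/5},\\
a_{j+1}=a_j^{46/45},\qquad M_j=a_j^2,\qquad c_j=a_j^{29/5},\qquad\omega_j=a_j^{1/5}\qquad(j\ge1).
\end{gather*}
Let $h_j=2a_ja_{j+1}^{9/2}$. Then $h_0=2a_1^{15/2}$, and $h_j=2a_j^{28/5}$ for $j\ge1$. In generation $j$, the number $M_j$ will be the mass of the planar pair, $c_j$ the initial size of its field, and $h_j$ the size of the field supplied by the next generation. For all $j\ge0$,
\begin{equation}\label{sizes}
c_j\le\omega_jh_j,\qquad a_ja_{j+1}^{11/2}\le\omega_jc_j,\qquad\omega_j\le\tau\delta_jt_j^3.
\end{equation}
The first two bounds follow by comparing exponents. The third holds for small $a_1$, because $\log(1/t_j)$ grows quadratically in $j$ and $\log(1/\omega_j)$ grows exponentially. In the rest of this section, $a_1$ is small in terms of $\eps,\tau,T$, and implied constants are absolute.

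Fix a continuous, piecewise linear, $\pi$-periodic function $K$ with $K(t)=\max(t,0)$ for $|t|\le1$. Write $K(t)=\sum_lK_le^{-2ilt}$, so that $\sum|K_l|<\infty$. For $j\ge1$, choose an integer $L_j\ge1$ with $\sum_{|l|>L_j}|K_l|\le a_j^2$.

The controls for generation $j$ form the compact set
$$\mathcal G_j=\{g\in C([0,T]):\ |g|\le a_{j+1}^4,\ \operatorname{Lip}g\le L_{j+1}\}.$$
For $g\in\mathcal G_j$, put
$$B_j^g(t)=c_je^{i\theta_j}+ia_j\int_0^t\overline g,\qquad Z_j^g(t)=c_j+a_j\int_0^t|g|.$$

\begin{definition}\label{points}
Let $\theta\in\{\eps,\pi-\eps\}$. A control $g\in\mathcal G_j$ \emph{points to $\theta$} if
$$|B_j^g|\ge\tfrac\eps{10}Z_j^g\quad\text{and}\quad\arg B_j^g\in[\eps-\delta_j,\pi-\eps+\delta_j]\quad\text{on }[0,T],$$
and $|\arg B_j^g-\theta|\le\delta_j$ on $[t_j,T]$.
\end{definition}

These are closed conditions. The zero control in $\mathcal G_j$ points to $\theta_j$.

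\begin{proposition}\label{generations}
Let $f_*$ be a trigonometric polynomial. One can successively choose trigonometric polynomials $f_0,f_1,\dots$ with the following properties.

The Fourier supports of $f_*,f_0,f_1,\dots$ are disjoint. Each $f_j$ is $R_j$-fast, where $R_j$ may be prescribed after $f_0,\dots,f_{j-1}$ have been chosen. The norms $\|f_j\|$ do not depend on $f_*$ or on the numbers $R_i$, and
$$\|f_0\|^2=M+O(a_0^2),\qquad\|f_j\|^2=O(a_j)\quad(j\ge1).$$

Along with $f_j$, one chooses $p_j,q_j\in\Z^3$ with $q_j\ne0$, and finite sets $\mathcal I_j,\mathcal J_j\subset\Z^3$ such that $k\cdot q_j$ is constant on $\mathcal I_j$. Put
$$f_{\le j}=f_*+f_0+\dots+f_j,\qquad S_j(A)=\sum_{k\in\mathcal I_j}A_{k+q_j}\overline{A_k}.$$
For every $g\in\mathcal G_j$, the equation \eqref{forced} with datum $f_{\le j}$ and control acting at $p_j$ has a solution $A$ on $[0,T]$, and:
\begin{itemize}
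\item[i)] $|A_{p_j}(t)|<a_{j+1}^{5/2}$ for $t\in[0,T]$;
\item[ii)] $\|A(t)\|_{\ell^2(\mathcal J_i)}>\|f_{\le i}\|-2a_{i+1}^4$ for $i\le j$ and $t\in[0,T]$;
\item[iii)] if $g$ points to $\theta$, then $|S_i(A(t))-\frac12M_ie^{i\theta}|<\eps M_i$ for $i\le j$ and $t\in[t_i,T]$.
\end{itemize}
\end{proposition}

The rest of the section proves this proposition.

\subsection{Estimates for one generation}\label{onegeneration}

We specify the data in \eqref{limit} for generation $j$. Write $a=a_j$ and $c=c_j$. The planar pair starts from
$$w_0(0)=\sqrt{M_j/2}\,\chi,\qquad w_1(0)=e^{i\theta_j}w_0(0),$$
where the finitely supported unit vector $\chi$ will be chosen later. There are two triangles with $l_\alpha=0$ and initial values
\begin{equation}\label{input}
(ca^{-1}e^{-i\theta_j},a,0)\qquad\text{and}\qquad(a,0,0).
\end{equation}
The first of these is $\alpha_*$. If $j=0$, there are no other triangles, and $y(0)=0$. If $j\ge1$, then $y(0)=-a^{1/2}$, and for each $|l|\le L_j$ there are two further triangles, with $l_\alpha=l$ and initial values
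\begin{equation}\label{relay}
a|K_l|^{1/2}(0,1,e^{i\arg K_l})\qquad\text{and}\qquad a|K_l|^{1/2}(1,0,0).
\end{equation}
In all cases $B(0)=ce^{i\theta_j}$.

For one triangle, drop the index $\alpha$ and put $\rho_{\sigma\sigma'}=\psi_\sigma\overline{\psi_{\sigma'}}$. Then \eqref{limit} gives
\begin{align}
i\dot\rho_{10}&=(2l+E_{11}-E_{00})\rho_{10}+2F_{10}(\rho_{00}-\rho_{11})-2F_{20}\rho_{12}+2F_{12}\rho_{20}-\psi_1\overline g,\label{rho10}\\
i\dot\rho_{20}&=(2l+E_{22}-E_{00})\rho_{20}+2F_{20}(\rho_{00}-\rho_{22})-2F_{10}\rho_{21}+2F_{21}\rho_{10}-\psi_2\overline g.\label{rho20}
\end{align}
The terms with $g$ are present only for $\alpha_*$. The next two lemmas hold for every $\chi$.

\begin{lemma}\label{response}
Let $j\ge1$ and $g\in\mathcal G_j$. On any initial time interval on which the solution of \eqref{limit} exists and $|A_p|\le a^{5/2}$, we have
\begin{gather}
|\psi_{\alpha_*,0}|\lesssim a^3,\qquad B=B_j^g+O(a^6),\label{Bestimate}\\
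i\,\overline{g_-}(t)=4a^{5/2}\int_0^t(t-t')s(t')\,dt'+O(a^{11/2}).\label{gestimate}
\end{gather}
Moreover, $|g_-|\le a^4$ and $|\dot g_-|\le L_j$.
\end{lemma}

\begin{proof}
Let $\mu_\alpha=|\psi_\alpha(0)|^2$, so that $\sum_\alpha\mu_\alpha\lesssim a^2$. The norm $|\psi_\alpha|$ is conserved for $\alpha\ne\alpha_*$, and it changes by at most $a^4$ for $\alpha_*$. Thus $|\Gamma|\lesssim a^2$. The equation for $y$ first gives $|y|\lesssim a^{1/2}$, and then
\begin{equation}\label{y}
y=-a^{1/2}+O(a^{3/2}).
\end{equation}
Since $|s|\le a^2/2$, it follows that $|F|\lesssim a^2$. By Duhamel's formula,
$$\psi_\alpha(t)=e^{-itD_\alpha}\psi_\alpha(0)+O(a^2\mu_\alpha^{1/2}).$$
This proves the first bound in \eqref{Bestimate}. Each initial matrix $\rho(0)$ commutes with its $D_\alpha$. Hence
$$\rho(t)=\rho(0)+O(a^2\mu_\alpha),\qquad|\rho_{10}|+|\rho_{20}|\lesssim a^2\mu_\alpha.$$
In particular, $F_{10}=s+O(a^4)$ and $F_{20}=O(a^3)$.

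We insert these bounds in \eqref{rho10} and obtain
$$i\dot\rho_{10}=2l\rho_{10}+2F_{10}(\rho_{00}-\rho_{11})(0)-2F_{20}\rho_{12}(0)-a\overline g\,\mathbf 1_{\alpha=\alpha_*}+O(a^4\mu_\alpha).$$
Solve this equation and sum over $\alpha$. The terms with $F_{10}$ cancel between the two triangles in \eqref{relay}. They cancel up to $O(c^2)$ between the two triangles in \eqref{input}. Therefore
$$B(t)=B_j^g(t)+2ia^2\int_0^t\sum_{|l|\le L_j}\overline{K_l}e^{-2il(t-t')}F_{20}(t')\,dt'+O(a^6).$$
The sum over $l$ equals $K(t'-t)+O(a^2)$, and $K(t'-t)=0$. This proves \eqref{Bestimate}.

In the same way, \eqref{rho20} becomes $i\dot\rho_{20}=2l\rho_{20}-2s\rho_{21}(0)+O(a^3\mu_\alpha)$. This time the kernel is $K(t-t')=t-t'$, so
$$\Gamma_{20}(t)=2ia^2\int_0^t(t-t')s(t')\,dt'+O(a^5).$$
Together with \eqref{y}, this gives \eqref{gestimate} and $|g_-|\lesssim a^{9/2}$. Finally, $|\dot\Gamma_{20}|\lesssim L_ja^4$ and $|\dot y|\lesssim a^{3/2}$. The last two claims follow because $a$ is small.
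\end{proof}

\begin{lemma}\label{top}
Let $j=0$ and $g\in\mathcal G_0$. As long as the solution of \eqref{limit} exists,
$$g_-=0,\qquad|\psi_\alpha|\lesssim a_0,\qquad B=B_0^g+O\big((MT+a_1)Z_0^g\big).$$
\end{lemma}

\begin{proof}
By uniqueness, $y$ and the amplitudes $\psi_{\alpha,2}$ stay zero. We may thus regard $\Gamma$ and $F$ as $2\times2$ matrices. Since $|g|\le a$, we have $|\psi_\alpha|\lesssim a$ and $|F|\lesssim M+a^2$. It follows that $\psi_{\alpha_*,1}=a+O(a(MT+a_1))$.

Next, $i\dot\Gamma=[2F,\Gamma]+O(a^4+a|g|)$, where $a^4\le a_1c$. The traceless part of $\Gamma(0)$ is $O(c)$, and the commutator preserves the norm of the traceless part. Thus $|\Gamma_{00}-\Gamma_{11}|\lesssim Z_0^g$. By \eqref{rho10},
$$\dot B=-2iF_{10}(\Gamma_{00}-\Gamma_{11})+i\psi_{\alpha_*,1}\overline g+O(a^4),$$
and we integrate in time.
\end{proof}

The last lemma passes a direction from one generation to the preceding one.

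\begin{lemma}\label{transmit}
Let $j\ge1$, $\theta\in\{\eps,\pi-\eps\}$, and $\delta=\frac32\delta_j$. Let $U$ be continuous, with $|U|=1$. Suppose that $\arg U\in[\eps-\delta,\pi-\eps+\delta]$ on $[0,T]$, and that $|\arg U-\theta|\le\delta$ on $[t_j,T]$. If $g_-\in\mathcal G_{j-1}$ and
\begin{equation}\label{gU}
i\,\overline{g_-}(t)=2a_j^{9/2}\int_0^t(t-t')U(t')\,dt'+O(a_j^{11/2}),
\end{equation}
then $g_-$ points to $\theta$.
\end{lemma}

\begin{proof}
In this proof, $c,h,\omega$ carry the index $j-1$. Put
$$\Xi(t)=ce^{i\theta_{j-1}}+\frac h2\int_0^t(t-t')^2U(t')\,dt'.$$
By \eqref{gU} and \eqref{sizes},
$$B_{j-1}^{g_-}=\Xi+O(\omega c),\qquad Z_{j-1}^{g_-}\le c+ht^3/6+O(\omega c).$$
The sector with arguments in $[\eps-\delta,\pi-\eps+\delta]$ is a convex cone. So $\Xi$ lies in it, and $\im\Xi\ge\sin(\eps/2)(c+ht^3/6)$. Relative to $|\Xi|$, the error $O(\omega c)$ has size $O(\tau\delta_j/\eps)$. Since $\delta_{j-1}=\delta+\delta_j/2$, the first two conditions of Definition \ref{points} hold for small $\tau$.

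Now let $t\ge t_{j-1}$. The part of the integral term which comes from $[t_j,t]$ has modulus $\gtrsim ht^3$, and its argument is within $\delta$ of $\theta$. By \eqref{sizes}, the rest of $\Xi$ is
$$\lesssim c+ht^2t_j\le ht^3\big(\omega t_{j-1}^{-3}+t_j/t_{j-1}\big)\lesssim\tau\delta_jht^3.$$
This gives the third condition.
\end{proof}

\subsection{The proof of Proposition \ref{generations}}

\begin{proof}
We use induction on $j$. Consider \eqref{limit} with the data of Subsection \ref{onegeneration}. For $j=0$, take $A(0)=f_*$ and any $p$. For $j\ge1$, take $A(0)=f_{\le j-1}$ and $p=p_{j-1}$.

\smallskip\noindent\textbf{Step 1: Existence, for every $\chi$ and every $g\in\mathcal G_j$.}
The amplitudes of the triangles are bounded, and so is the planar pair by Lemma \ref{pairglobal}. If $j=0$, then $y=g_-=0$, and $A$ is given by the global smooth solution of \eqref{NLS}.

Let $j\ge1$. As long as $|A_p|\le a_j^{5/2}$, Lemma \ref{response} shows that $y$ is bounded and that $g_-$, continued by a constant, belongs to $\mathcal G_{j-1}$. By uniqueness, $A$ agrees with one of the solutions in the induction hypothesis. It is therefore bounded in $\ell^1$, uniformly in $g$ and $\chi$, and it satisfies the strict inequality i). A continuity argument gives existence on $[0,T]$, with $g_-\in\mathcal G_{j-1}$.

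\smallskip\noindent\textbf{Step 2: The choice of $\chi$.}
Suppose that $g$ points to $\theta$. For $j\ge1$, the error in \eqref{Bestimate} is $O(\omega_jc_j)$. For $j=0$, we use Lemma \ref{top} and $MT+a_1\le2\tau$. In both cases, if $\tau$ is small, then
\begin{equation}\label{Bdirection}
|B|\ge\eps c_j/20,\qquad|\arg B-\arg B_j^g|\le\delta_j/2.
\end{equation}
Summing \eqref{rho10} gives $\dot B=i\kappa s+\varrho$. Here $\kappa=2(\Gamma_{11}-\Gamma_{00})$ is real, and $\varrho$ is a polynomial in $\psi_\alpha,y,A_p,g$ and their conjugates. By Step 1 and $|s|\le M_j/2$, these functions are bounded in $W^{1,\infty}$, \emph{independently of $\chi$ and $g$}. Proposition \ref{align} therefore provides a single $\chi$ such that, for every control pointing to either angle,
\begin{equation}\label{aligned}
|s-\tfrac12M_jU|\le a_jM_j,\qquad U=B/|B|.
\end{equation}

\smallskip\noindent\textbf{Step 3: The conclusions for the limiting system.}
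Lemmas \ref{response} and \ref{top} give $|\psi_{\alpha_*,0}|<a_{j+1}^{5/2}$, since $\frac52\cdot\frac{46}{45}<3$ and $a_0=a_1^3$. The inequalities ii) for $i<j$ hold by the induction hypothesis.

Let $g$ point to $\theta$. By \eqref{Bdirection} and \eqref{aligned},
$$|s-\tfrac12M_je^{i\theta}|\le\eps M_j/2\quad\text{on }[t_j,T].$$
By compactness, there is an $n_*$ such that restricting the sum which defines $s$ to $|n|\le n_*$ changes it by less than $\eps M_j/2$. If $j\ge1$, then \eqref{gestimate} and \eqref{aligned} give \eqref{gU}. By Lemma \ref{transmit}, $g_-$ points to $\theta$. The induction hypothesis now gives iii) for $i<j$.

\smallskip\noindent\textbf{Step 4: The choice of frequencies.}
For large $m$, define
$$f_j=\pi_m\mathbf A(0)-A(0),\quad p_j=x_{\alpha_*}(m),\quad q_j=q(m),\quad\mathcal I_j=\{z_n(m):|n|\le n_*\}.$$
The finitely many initially occupied modes have distinct images. By Lemma \ref{geometry}, $f_j$ is $R_j$-fast. Its mass is $M_j+\sum_\alpha|\psi_\alpha(0)|^2+|y(0)|^2$, which has the stated properties.

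The inequalities in Step 3 are strict, involve finitely many amplitudes, and hold on compact sets of $(t,g)$. By Lemma \ref{averaging}, they hold for the solutions of \eqref{forced} when $m$ is large. Fix such an $m$. The $\ell^2$ norm of each solution changes by at most $\int_0^T|g|\le a_{j+1}^4$. By compactness once more, there is a finite set $\mathcal J_j$ for which ii) holds with $i=j$.
\end{proof}

\section{The failure of the mean-field limit on $\T^3$}\label{manybody}

In the first two subsections, $v$ solves $i\partial_tv+\Delta v=b|v|^2v$, and $v(0)$ is a trigonometric polynomial with $\vartheta:=\|v(0)\|^2\in(0,1)$. We put $\xi=v/\|v\|$. Implied constants may depend on $v$ and $V$.

\subsection{The dynamics of the smooth part}

Let $H_{n,N}$ be the Hamiltonian of $n$ particles with the pair potential $N^{-1}V_N$. Let $\mathcal D_{n,N}(t)$ be the expectation of $\sum_{i=1}^n(1-|\xi(t)\rangle\langle\xi(t)|_i)$ in the state $e^{-itH_{n,N}}\xi(0)^{\otimes n}$.

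\begin{lemma}\label{meanfield}
Uniformly in $t\in[0,T]$,
$$\sum_{n=0}^N\binom Nn\vartheta^n(1-\vartheta)^{N-n}\mathcal D_{n,N}(t)=o(N).$$
\end{lemma}

\begin{proof}
We use the coherent state method \cite{He,GV,RS}, with energy estimates of the kind used in \cite{BdOS,NN}. Let $\mathcal H=\bigoplus_nH_{n,N}$ act on the bosonic Fock space. Let $W$ denote the Weyl operators, $\Phi_0$ the vacuum, and $\mathsf N$ the number operator. Put
$$\mathsf K=d\Gamma(-\Delta),\qquad\mathsf V=\frac1{2N}\iint V_N(x-y)a_x^*a_y^*a_ya_x.$$
Up to a phase, $\Phi_t=W(\sqrt Nv(t))^*e^{-it\mathcal H}W(\sqrt Nv(0))\Phi_0$ solves $i\dot\Phi_t=\mathsf G\Phi_t$. Here $\mathsf G=\mathsf K+\mathsf V+\mathsf R$, with
\begin{multline*}
\mathsf R=d\Gamma(J)+\Big[\sqrt N\,a^*(e)+\frac12\iint V_N(x-y)v(x)v(y)a_x^*a_y^*\\
+\frac1{\sqrt N}\iint V_N(x-y)v(y)a_x^*a_y^*a_x+\text{h.c.}\Big].
\end{multline*}
In this formula, $e=(V_N*|v|^2-b|v|^2)v$. The operator $J$ is multiplication by $V_N*|v|^2$ plus the operator with kernel $v(x)V_N(x-y)\overline{v(y)}$; it is bounded uniformly in $N$. Since $v$ is smooth and $\beta<1$,
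$$r_N:=N^\beta+N\sup_t(\|e\|^2+\|\dot e\|^2)=o(N).$$

We claim that, as quadratic forms,
\begin{equation}\label{forms}
\pm\mathsf R,\quad\pm\dot{\mathsf R},\quad\pm i[\mathsf R,\mathsf N]\ \le\ \tfrac12(\mathsf K+\mathsf V)+C(\mathsf N+r_N).
\end{equation}
The terms with $J$ and $e$ are bounded by $C(\mathsf N+r_N)$. By the Cauchy-Schwarz inequality and $V_N\ge0$, the expectation of the cubic term is $\lesssim\langle\mathsf V\rangle^{1/2}\langle\mathsf N\rangle^{1/2}$. For the remaining term, let
$$k(x,y)=(1-\Delta_x)^{-1/2}\big[V_N(x-y)v(x)v(y)\big].$$
This kernel has operator norm $\lesssim1$. By the Sobolev inequality, $\|k\|_{L^2}^2\lesssim\|V_N\|_{L^{6/5}}^2\lesssim N^\beta$. In a unit vector $\Phi$, the expectation of this term is therefore at most
$$\langle\mathsf K+\mathsf N\rangle^{1/2}\Big(\int\|a^*(k(x,\cdot))\Phi\|^2dx\Big)^{1/2}\lesssim\langle\mathsf K+\mathsf N\rangle^{1/2}\big(\langle\mathsf N\rangle+N^\beta\big)^{1/2}.$$
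The operators $\dot{\mathsf R}$ and $i[\mathsf R,\mathsf N]$ consist of terms of the same types. This proves \eqref{forms}.

For large $C_1$, the operator $\mathsf E=\mathsf G+C_1(\mathsf N+r_N)$ dominates $\frac12(\mathsf K+\mathsf V)+\mathsf N+r_N$. By \eqref{forms},
$$\tfrac d{dt}\langle\Phi_t,\mathsf E\Phi_t\rangle=\langle\Phi_t,(\dot{\mathsf R}+iC_1[\mathsf R,\mathsf N])\Phi_t\rangle\le C\langle\Phi_t,\mathsf E\Phi_t\rangle.$$
The initial value is $C_1r_N$. Hence $\langle\Phi_t,\mathsf N\Phi_t\rangle=o(N)$.

The operator $d\Gamma(1-|\xi(t)\rangle\langle\xi(t)|)$ commutes with $W(\sqrt Nv(t))$ and is at most $\mathsf N$. Writing $\mathcal P_\lambda$ for the Poisson distribution with mean $\lambda$, we conclude that $\sum_n\mathcal P_{N\vartheta}(n)\mathcal D_{n,N}(t)=o(N)$. Finally, by Stirling's formula,
$$\binom Nn\vartheta^n(1-\vartheta)^{N-n}=\mathcal P_{N\vartheta}(n)\,\frac{\mathcal P_{N(1-\vartheta)}(N-n)}{\mathcal P_N(N)}\lesssim(1-\vartheta)^{-1/2}\,\mathcal P_{N\vartheta}(n).$$
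The lemma follows.
\end{proof}

\subsection{Decoupling of the fast part}

\begin{lemma}\label{decouple}
For every sufficiently large $N$, there is an $R$ with the following property. If $f$ is $R$-fast and $\|f\|^2=1-\vartheta$, then the evolution of $(v(0)+f)^{\otimes N}$ satisfies
$$\langle\xi(t),\gamma^{(1)}_{N,t}\xi(t)\rangle\ge1-2(1-\vartheta)\qquad\text{for }t\in[0,T].$$
\end{lemma}

\begin{proof}
Fix $N$. We write $o_R(1)$ for quantities which tend to zero as $R\to\infty$, uniformly in $f$ and $t$. For large $R$, the functions $v(0)$ and $f$ are orthogonal. Expand
$$(v(0)+f)^{\otimes N}=\sum_{I\subset\{1,\dots,N\}}\Psi^I,$$
where $\Psi^I$ has the factor $v(0)$ at the positions in $I$ and the factor $f$ elsewhere. Let $H^I$ be obtained from $H_N$ by replacing $V_N(x_i-x_j)$ by its mean whenever exactly one of $i,j$ lies in $I$. Put $\Psi^I_t=e^{-itH^I}\Psi^I$. We claim that
\begin{equation}\label{dyson}
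\|e^{-itH_N}\Psi^I-\Psi^I_t\|=o_R(1).
\end{equation}

Expand $e^{-itH_N}$ in its Dyson series around the free evolution, and expand each $V_N$ in its Fourier series. The resulting series converges absolutely in operator norm. Each term maps $e_{k_1}\otimes\dots\otimes e_{k_N}$ to a plane wave whose frequency is shifted by a fixed vector. Up to a constant and a phase, the multiplier is the integral of $\exp(i\sum_\ell\lambda_\ell t_\ell)$ over a simplex.

The series for $e^{-itH^I}$ is obtained by deleting the terms which contain a factor $e^{iw\cdot(x_i-x_j)}$ with $w\ne0$, $i\in I$, and $j\notin I$. Fix such a term. On the Fourier support of $\Psi^I$, the corresponding frequency is $\lambda_\ell=\pm2w\cdot k_j+O(1)$. Its size is at least $R$ when $R$ is large. Integrating first in $t_\ell$ shows that the multiplier is $O(1/R)$. Dominated convergence gives \eqref{dyson}.

Let $\Pi_I$ be the Fourier projection on the set where $|k_i|\le R/2$ exactly for $i\in I$. The same expansion gives $\Psi_t^I=\Pi_I\Psi_t^I+o_R(1)$. These projections are mutually orthogonal. Since $\xi$ is smooth, they commute up to $o_R(1)$ with $\mathsf P=N^{-1}\sum_i|\xi(t)\rangle\langle\xi(t)|_i$. Under $H^I$, the particles in $I$ evolve by $H_{|I|,N}$. Therefore
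\begin{align*}
\langle\xi(t),\gamma^{(1)}_{N,t}\xi(t)\rangle&=\sum_I\langle\Psi_t^I,\mathsf P\Psi_t^I\rangle+o_R(1)\\
&\ge\sum_n\binom Nn\vartheta^n(1-\vartheta)^{N-n}\,\frac{n-\mathcal D_{n,N}(t)}N+o_R(1).
\end{align*}
By Lemma \ref{meanfield}, the last sum tends to $\vartheta$ as $N\to\infty$. We choose first $N$ and then $R$.
\end{proof}

\subsection{Proof of Theorem 1}

\begin{theorem}\label{main}
Let $\beta\in(0,1)$ and $\eps\in(0,\frac1{10})$. There is a $\tau>0$, depending only on $\eps$, with the following property. Let $\mu\in(0,1)$ and $T\in(0,1]$ satisfy $\mu T\le\tau$, and let $\phi_*$ be a trigonometric polynomial of norm one. Then there are a unit vector $\phi$ with $\|\phi-\phi_*\|^2\le4\mu$, integers $N_j\to\infty$, and unit vectors $\xi_j(t)$, such that the evolution of $\phi^{\otimes N}$ satisfies:
\begin{itemize}
\item[i)] $\sup_{t\in[0,T]}\Tr\big|\gamma^{(k)}_{N_j,t}-|\xi_j(t)\rangle\langle\xi_j(t)|^{\otimes k}\big|\to0$ for every $k$;
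\item[ii)] $(\xi_j(t))_j$ is relatively compact in $L^2$ for every $t\in[0,T]$;
\item[iii)] for every $t\in(0,T]$, the even and odd subsequences of $(\gamma^{(1)}_{N_j,t})_j$ have no common limit point. At $t=T$,
$$\liminf_{\substack{j,j'\to\infty\\ j-j'\ \mathrm{odd}}}\Tr\big|\gamma^{(1)}_{N_j,T}-\gamma^{(1)}_{N_{j'},T}\big|\ge2\mu(1-3\eps).$$
\end{itemize}
\end{theorem}

Theorem 1 a) follows by taking $T=1$ and $\mu$ small. Theorem 1 b) follows by taking $\eps$ small, $\mu$ close to $1$, and $T\le\tau$.

\begin{proof}
Take the parameters of Subsection \ref{parameters} with $M=b\mu$. The number $\mathfrak m=\sum_j\|f_j\|^2$ is known before any $f_j$ is chosen. Take $a_1$ so small that $\mathfrak m<\min(b,2M)$, and put $f_*=\sqrt{b-\mathfrak m}\,\phi_*$.

Apply Proposition \ref{generations}. Once $f_j$ has been chosen, let $u_j$ solve \eqref{NLS} with datum $f_{\le j}$, and put $\xi_j=u_j/\|u_j\|$. Apply Lemma \ref{decouple} to $v=b^{-1/2}u_j$. Choose an admissible $N_j$ larger than the preceding ones, and let $R_{j+1}\ge R_j$ be at least the corresponding $R$. Then choose $f_{j+1}$. Finally, set
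$$\phi=b^{-1/2}\Big(f_*+\sum_{j\ge0}f_j\Big).$$
Then $\|\phi\|=1$ and $\|\phi-\phi_*\|^2=2-2\sqrt{1-\mathfrak m/b}\le4\mu$.

The function $\phi-b^{-1/2}f_{\le j}$ is $R_{j+1}$-fast, and its norm tends to zero. Lemma \ref{decouple} and \eqref{KP} give i). Since $\|f_{\le i}\|^2\to b$, Proposition \ref{generations} ii) with $g=0$ gives ii).

For iii), consider the operator $O_i=\sum_{k\in\mathcal I_i}|e_k\rangle\langle e_{k+q_i}|$. The sets $\mathcal I_i$ and $\mathcal I_i+q_i$ are disjoint, so $zO_i+\overline zO_i^*$ has norm one whenever $|z|=1$. Thus $\Tr|X|\ge2|\Tr(O_iX)|$ for self-adjoint $X$. Moreover,
$$\langle u_j(t),O_iu_j(t)\rangle=e^{-i\varpi_it}S_i(A^{j}(t)),\qquad\varpi_i=2k\cdot q_i+|q_i|^2\quad(k\in\mathcal I_i),$$
where $A^{j}$ is the solution of \eqref{forced} corresponding to $u_j$.

Given $t\in(0,T]$, choose $i$ with $t_i\le t$. The zero control points to $\theta_j$. For $j,j'\ge i$ of opposite parity, Proposition \ref{generations} iii) therefore gives
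$$|S_i(A^{j}(t))-S_i(A^{j'}(t))|\ge M_i(\cos\eps-2\eps)\ge(1-3\eps)M_i.$$
By i) and $\|u_j\|^2\to b$, the lower limit of $\Tr|\gamma^{(1)}_{N_j,t}-\gamma^{(1)}_{N_{j'},t}|$ is at least $2(1-3\eps)M_i/b$. At $t=T$ we take $i=0$.
\end{proof}

\subsection{Proof of Theorem 2}

\begin{proof}
Use the preceding construction with $\eps$ small and $\mu$ close to $1$. The projections on two unit vectors $\xi,\xi'$ are at trace distance $2(1-|\langle\xi,\xi'\rangle|^2)^{1/2}$. So we can arrange that
$$\limsup_j|\langle\xi_j(T),\xi_{j+1}(T)\rangle|\le\eta.$$

We first complete $f_{\le j}$ to a smooth datum of mass $b$. Apply Lemma \ref{averaging} with $A(0)=f_{\le j}$, with $|y(0)|^2=b-\|f_{\le j}\|^2$, and with $\psi_\alpha=0$, $w_\sigma=0$, and $g=0$. In \eqref{limit}, the amplitudes $A$ and $y$ are then uncoupled. Taking $m$ large for each $j$, we obtain smooth solutions $v_j$ of $i\partial_tv+\Delta v=b|v|^2v$ of norm one. They satisfy $v_j(0)\to\phi$, and $\|v_j(T)-z_j\xi_j(T)\|\to0$ for suitable phases $z_j$. We may also assume that $v_j(0)$ and $v_{j+1}(0)$ are not parallel.

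Let $\Psi_N^j$ be the normalization of $v_j(0)^{\otimes N}+v_{j+1}(0)^{\otimes N}$. Fix $j$. Since $H_N\ge0$, the energy per particle of $\Psi_N^j$ is bounded in $N$. The two summands are asymptotically orthogonal, and they remain so under the unitary evolution.

By \cite{S}, each summand satisfies \eqref{chaos}. The case $k=2$ shows that its evolution is an approximate eigenvector of $N^{-1}\sum_iO_i$, uniformly over one-particle operators $O$ of norm at most one; here $O_i$ is $O$ acting on particle $i$. Hence the cross terms in the one-particle marginal tend to zero. For $t=0$ and $t=T$, this marginal converges in trace norm to
$$\tfrac12|v_j(t)\rangle\langle v_j(t)|+\tfrac12|v_{j+1}(t)\rangle\langle v_{j+1}(t)|.$$
At $t=0$, this operator tends to $|\phi\rangle\langle\phi|$ as $j\to\infty$. At $t=T$, its norm is $\frac12(1+|\langle v_j(T),v_{j+1}(T)\rangle|)$. We take $\Psi_N=\Psi_N^{j(N)}$, where $j(N)\to\infty$ so slowly that these limits persist and the energy per particle is eventually at most $E_N$.
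\end{proof}

\end{document}
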